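# A short proof of the Keller–Mondino–Rivière existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Keller, Mondino and Rivière on Willmore minimizers with prescribed genus and isoperimetric ratio. We mark three well-separated points on each surface of a minimizing sequence and pass to the Deligne–Mumford limit. Below energy $8\pi$ this limit is a tree, and the component at which the three marked points branch apart carries all the area and volume. Gauss–Bonnet then gives one inequality from which the theorem follows.

## 1. The theorem and what is new

Let $\Sigma_g$ be the closed connected oriented surface of genus $g$. Let $\mathcal E_g$ be the set of *weak immersions*: Lipschitz maps $f:\Sigma_g\to\mathbb R^3$ whose induced metric is uniformly comparable to a smooth metric and whose Gauss map $n$ lies in $W^{1,2}$. Write $\mu$ for the area measure, $A$ for the second fundamental form, $A^\circ$ for its trace-free part, and $H=\frac12\operatorname{tr}A$. Put

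$$W(f)=\int|H|^2\,d\mu,\qquad \operatorname{iso}(f)=\frac{\operatorname{Area}(f)^3}{\operatorname{Vol}(f)^2}.$$

Here $\operatorname{Vol}(f)$ is the enclosed volume if $f$ is an *embedding*, that is, injective. Otherwise $\operatorname{iso}(f)=\infty$.

Let $\beta_g$ be the infimum of $W$ over smooth immersions of $\Sigma_g$, so that $\beta_0=4\pi$. Define

$$\beta_g(R)=\inf\{W(f):f\in\mathcal E_g,\ \operatorname{iso}(f)=R\},$$

$$\omega_g=\min\Big\{4\pi+\sum_i(\beta_{g_i}-4\pi):\ \sum_i g_i=g,\ 1\le g_i<g\Big\},\qquad \omega_1=\infty .$$

**Theorem 1** (Keller–Mondino–Rivière [KMR, Theorem 1.2]). *Let $g\ge1$ and $R\in\mathbb R$, and suppose that*

$$\beta_g(R)<\min\{8\pi,\ \omega_g,\ \beta_g+\beta_0(R)-4\pi\}.$$

*Then there is an embedding $f\in\mathcal E_g$ with $\operatorname{iso}(f)=R$ and $W(f)=\beta_g(R)$.*

In [KMR] the number $\beta_0(R)$ is written $W(\mathbb S_{S,R})$. Smoothness of minimizers is a separate statement about the Euler–Lagrange equation [KMR, Corollary 1.3], which we do not revisit.

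### Previous work

Schygulla [Sy] solved the problem in genus $0$. The hypothesis of Theorem 1 is now known to hold for every $R>36\pi$. Marques and Neves [MN] showed that $\beta_g\ge2\pi^2$ for $g\geq1$, which gives $\omega_g>8\pi$. Mondino and Scharrer [MoS] proved the third inequality. Scharrer [Sc] in genus one, and Kusner and McGrath [KM] in every genus, proved the $8\pi$ bound. The resulting existence theorems rest on Theorem 1.

The simplest proof of Theorem 1 that I know of is still the original one, whose scheme Scharrer and West [SW] adapted to another constraint. Besides the local theory of conformal immersions, it uses:

1. compactness of the conformal classes below $\min\{8\pi,\omega_g\}$ [KS, KL, R1];
2. a global $L^{2,\infty}$ estimate for the conformal factors, followed by separate analyses of bounded and diverging factors;
3. the quasiconformal "cut and fill" surgery of Mondino and Rivière [MR], with an additional argument that it creates no branch points;
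4. Schygulla's spheres and the continuity of $R\mapsto\beta_0(R)$.

General bubble-tree theorems [CL, SSW] also describe degenerating sequences, through a longer analysis of bubbles and necks.

### The new proof

The proof below uses none of items 1–4. It also needs no bubble-tree theorem, collar estimate, or case of the Willmore conjecture. It assumes only the four standard facts in Section 2. The original proof relies on all four as well, the last through the proofs of item 1 in [KL, R1].

We prove the following statement about arbitrary sequences.

**Theorem 2.** *Let $g\ge0$ and $f_k\in\mathcal E_g$ with $W(f_k)\to w<8\pi$. Then there are integers $g_0,\dots,g_p\ge0$ with sum $g$ and an embedding $f\in\mathcal E_{g_0}$ such that, along a subsequence, $\operatorname{iso}(f_k)\to\operatorname{iso}(f)$, and*

$$W(f)+\sum_{j=1}^p(\beta_{g_j}-4\pi)\le w.\tag{1}$$

*Proof of Theorem 1 from Theorem 2.* Take a minimizing sequence, so that $w=\beta_g(R)$ and $\operatorname{iso}(f)=R$.

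If at least two of $g_0,\dots,g_p$ are positive, then (1) and $W(f)\ge\beta_{g_0}$ (see (A) below) give $w\ge\omega_g$. If exactly one is positive and $g_0=0$, then (1) gives $w\ge\beta_0(R)+\beta_g-4\pi$. Both contradict the hypothesis. Hence $g_0=g$, and (1) reads $W(f)\le\beta_g(R)$. ∎

For $g=0$, Theorem 2 likewise gives a minimizer whenever $\beta_0(R)<8\pi$.

**Credit.** Inequalities of the form (1) originate with Simon [Si]. Renormalizing each Deligne–Mumford component separately and adding the energies is an idea of Kuwert–Li [KL] and Rivière [R1]. Adding marked points is standard in Gromov compactness, and three-point normalization is classical in the Plateau problem. The contribution here is to combine these with one elementary observation, Lemma 3(c). That observation prevents collapse, forces the limit to be a tree, and shows that a single component retains the constraint.

## 2. Standard facts

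Let $X$ be a Riemann surface. A *conformal immersion* is a map $f\in W^{2,2}_{\rm loc}(X,\mathbb R^N)$ such that, in holomorphic charts, $\partial_if\cdot\partial_jf=e^{2u}\delta_{ij}$ with $u\in L^\infty_{\rm loc}$. It satisfies $\Delta f=2e^{2u}H$. We need only $N=3,4$. We write $D$ for the open unit disc and $B_r(y)$ for a closed ball in $\mathbb R^N$.

**(A) Basic properties** ([He], [R2], [KL, §§2–3]). Up to bi-Lipschitz reparametrization, the elements of $\mathcal E_g$ are exactly the conformal immersions into $\mathbb R^3$ of closed Riemann surfaces of genus $g$. Mollification approximates these by smooth immersions with converging energy, so $W\ge\beta_g$ on $\mathcal E_g$. An embedding has winding number $\pm1$ about enclosed points and $0$ about exterior points, so $\operatorname{Vol}(f)=\frac13\left|\int f\cdot n\,d\mu\right|>0$.

For a conformal immersion of a closed surface of genus $g$ into $\mathbb R^N$, Gauss–Bonnet gives

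$$\frac12\int|A^\circ|^2d\mu=W-4\pi+4\pi g,\qquad \int|A|^2d\mu=4W+8\pi(g-1).\tag{2}$$

The measure $|A^\circ|^2d\mu$, and hence $W$, is unchanged by Möbius maps with no pole on the surface.

**(B) The Wente-type estimate** (Müller–Šverák [MS], Hélein [He]; see [KL, Corollary 2.4]). If a conformal immersion of $D$ has $\int_D|A|^2d\mu\le1$, then $u=v+\eta$, where $\eta$ is harmonic and $|v|$ is bounded by a universal constant.

**(C) Isolated singularities** ([KL, Theorem 3.1]). Let $f$ be a conformal immersion of $D\setminus\{0\}$ with $\int(1+|A|^2)\,d\mu<\infty$. Then $f\in W^{2,2}_{\rm loc}(D)$, and $u-m\log|z|$ is continuous on $D$ for some integer $m\ge0$. The image under $f$ of the area measure of a small disc about $0$ has density $m+1$ at $f(0)$.

A map of a closed Riemann surface that is a conformal immersion apart from finitely many such singularities is a *branched conformal immersion*. It is Lipschitz, lies in $W^{2,2}$, and has an order $m(x)\ge0$ at every point. It is a conformal immersion if $m\equiv0$.

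**(D) Deligne–Mumford compactness** ([Hu, Ch. IV, Proposition 5.1], [BEHWZ, §4]). Take a sequence of complex structures on $\Sigma=\Sigma_g$, each with three distinct marked points. After passing to a subsequence and pulling back by diffeomorphisms, the following holds.

The marked set $Q=\{q_1,q_2,q_3\}$ is independent of $k$. There is a finite, possibly empty, union $\Gamma\subset\Sigma\setminus Q$ of disjoint simple closed curves such that the complete conformal hyperbolic metrics $h_k$ on $\Sigma\setminus Q$ converge in $C^\infty_{\rm loc}(\Sigma\setminus(Q\cup\Gamma))$ to a metric $h$.

We call the components of $\Sigma\setminus(Q\cup\Gamma)$ *pieces*. With the metric $h$, each piece $S$ is conformally a closed Riemann surface $X$ with finitely many punctures. There is one puncture for each adjacent marked point and one for each adjacent side of a curve of $\Gamma$.

## 3. A short curve cannot separate two large parts

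The next lemma comes from Simon's monotonicity argument [Si], with a boundary term as in [R1, KMR]. Part (b) is the Li–Yau criterion [LY].

**Lemma 3.** *Let $f:X\to\mathbb R^N$ be a branched conformal immersion of a closed Riemann surface.*

*(a) For all $y$ and $r$, we have $\mu(f^{-1}B_r(y))\le2W(f)\,r^2$.*

*(b) If $W(f)<8\pi$, then $f$ is injective and unbranched.*

*(c) Suppose $W(f)\le8\pi-\delta$ with $\delta>0$. Let $\Omega\subsetneq X$ be a compact smooth domain, and let $L$ be the length of $f|_{\partial\Omega}$. Then one of $f(\Omega)$ and $f(X\setminus\Omega)$ lies within distance $4L/\delta$ of $f(\partial\Omega)$.*

*Proof.* Let $\Omega$ be a compact smooth domain and let $0<r<d:=\operatorname{dist}(y,f(\partial\Omega))$. We allow $\Omega=X$, with $L=0$ and $d=\infty$. Write $W(E)=\int_E|H|^2d\mu$, and put

$$\Omega_r=\Omega\cap f^{-1}B_r(y),\qquad \theta_r=\frac{\mu(\Omega_r)}{r^2},\qquad V=\frac{f-y}{\max(|f-y|,r)^2}.$$

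Almost everywhere, the tangential divergence of $V$ equals $2/r^2$ on $\Omega_r$ and $2|V^\perp|^2$ on $\Omega\setminus\Omega_r$. Testing $\Delta f=2e^{2u}H$ with $V$ gives

$$\int_\Omega(\operatorname{div}V+2H\cdot V)\,d\mu\le L/d.$$

On $\Omega_r$ use $|V|\le1/r$ and Cauchy–Schwarz. Elsewhere use $|V^\perp|^2+H\cdot V^\perp\ge-|H|^2/4$. This yields

$$\theta_r\le\tfrac14W(\Omega)+\sqrt{\theta_r\,W(\Omega_r)}+\frac L{2d}.\tag{3}$$

For $\Omega=X$ we get $\theta_r\le\frac14W(f)+\frac12\theta_r+\frac12W(f)$, which proves (a).

By (a), $\theta_r$ stays bounded and $W(\Omega_r)\to0$ as $r\to0$. So (3) and the density statement in (C) give

$$4\pi\sum_{x\in\Omega,\ f(x)=y}(m(x)+1)\le W(\Omega)+\frac{2L}d.\tag{4}$$

Taking $\Omega=X$ proves (b).

If (c) fails, apply (4) to $\Omega$ and to the closure of its complement, each time at an image point with $d>4L/\delta$. Adding the two inequalities gives $8\pi<W(f)+\delta$, a contradiction. ∎

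## 4. The limit on one piece

Let $f_k$ be as in Theorem 2 and write $\Sigma=\Sigma_g$. We may assume $W(f_k)\le8\pi-\delta$ for some $\delta>0$. By (A) and Lemma 3(b), we may take the $f_k$ to be conformal embeddings. We pass to subsequences freely.

Translate and dilate so that $\min|f_k|=0$ and $\max|f_k|=1$. Mark three points at which $|f_k|$ equals $0$, $\frac12$ and $1$, and apply (D). Then

$$|f_k|\le1,\qquad |f_k(q_i)-f_k(q_j)|\ge\tfrac12\quad(i\ne j).\tag{5}$$

Let $\sigma:\mathbb R^3\to\mathbb S^3\subset\mathbb R^4$ be inverse stereographic projection. Curvatures of surfaces in $\mathbb S^3$ are always computed in $\mathbb R^4$. By (A), both $\sigma$ and the Möbius maps of $\mathbb S^3$ preserve $W$ and $|A^\circ|^2d\mu$.

The Möbius group of $\mathbb S^3$ acts transitively on ordered triples of distinct points, with compact stabilizer $O(2)$. In particular, this action is proper.

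**Lemma 4.** *Let $S$ be a piece and $X$ its compactification. There are Möbius maps $M_k$ of $\mathbb S^3$, a conformal embedding $F:X\to\mathbb S^3$, and a finite set $Z\subset X$ containing the punctures, such that the maps $F_k=M_k\circ\sigma\circ f_k$ have the following properties along a subsequence.*

*(i) On compact subsets of $X\setminus Z$, we have $F_k\to F$ weakly in $W^{2,2}$, and the induced metrics are uniformly comparable to $h$.*

*(ii) For small $r$, let $K_r\subset S\subset\Sigma$ be obtained from $X$ by removing an open coordinate disc of radius $r$ about each $z\in Z$. Let $\gamma_z$ be the boundary of that disc. Then $\Sigma\setminus K_r$ has one component $Y_z(r)$ for each $z\in Z$, with boundary $\gamma_z$. Moreover, with $C$ independent of $r$ and $k$,*

$$F_k(Y_z(r))\subset B_{Cr}(F(z))\qquad\text{for }k\ge k(r).$$

*Proof.* Fix distinct points $a_1,a_2,a_3\in S$ and distinct points $e_1,e_2,e_3\in\mathbb S^3$. Since $f_k$ is injective, we can choose $M_k$ so that $F_k(a_i)=e_i$. The areas of the $F_k$ are bounded by Lemma 3(a), and the integrals $\int|A_{F_k}|^2d\mu_{F_k}$ are bounded by (2).

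*Step 1: Hélein's alternative* (cf. [He, Theorem 5.1.1]). The measures $|A_{F_k}|^2d\mu_{F_k}$ subconverge on $S$ to a finite measure. Let $Z$ consist of the punctures and the atoms of mass at least $1$.

Let $x\in X\setminus Z$. The exponential maps of the hyperbolic metrics $h_k$ at $x$ give smoothly converging conformal charts on a fixed small hyperbolic disc. If the disc is small enough, (B) applies for large $k$. So the conformal factor of $F_k$ is $u_k=v_k+\eta_k$, with $v_k$ uniformly bounded and $\eta_k$ harmonic.

The functions $e^{2\eta_k}$ are subharmonic, and their integrals are bounded by the area bound. Hence the $\eta_k$ are locally uniformly bounded above. By Harnack's principle, along a subsequence $u_k$ is either locally bounded or tends to $-\infty$ locally uniformly. Pass to a diagonal subsequence for a countable cover by such discs. Since $X\setminus Z$ is connected, the same alternative holds throughout.

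*Step 2: no collapse.* Suppose $u_k\to-\infty$. Then, locally uniformly on $X\setminus Z$, we have $dF_k\to0$ and $F_k$ subconverges to a constant $y$. Two of the $e_i$, say $e_1$ and $e_2$, differ from $y$.

Take a closed disc $\Omega\subset S$ about $a_1$ with $a_2\notin\Omega$ and $\partial\Omega\cap Z=\emptyset$. The curves $F_k|_{\partial\Omega}$ converge to $y$ and their lengths tend to $0$. But $e_1\in F_k(\Omega)$ and $e_2\in F_k(\Sigma\setminus\Omega)$. This contradicts Lemma 3(c).

*Step 3: the limit.* Thus $u_k$ is locally bounded, and the equation $\Delta F_k=2e^{2u_k}H_{F_k}$ bounds $F_k$ in $W^{2,2}_{\rm loc}(X\setminus Z)$. A subsequence converges weakly and locally uniformly to a map $F$, with $dF_k\to dF$ almost everywhere and locally boundedly. So $F$ is a conformal immersion of $X\setminus Z$, and (i) holds.

The second fundamental forms $(\nabla^2F_k)^\perp$ converge weakly in $L^2_{\rm loc}$. Hence area, $W$, $\int|A|^2d\mu$ and $\int|A^\circ|^2d\mu$ are lower semicontinuous on $X\setminus Z$. By (C), $F$ is a branched conformal immersion of $X$, and $W(F)\le8\pi-\delta$. By Lemma 3(b), it is a conformal embedding.

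*Step 4: the rest of $\Sigma$.* Since $F$ is Lipschitz, each curve $F|_{\gamma_z}$ has length $O(r)$ and lies within $O(r)$ of $F(z)$. By (i) and the compactness of the trace map $W^{1,2}\to L^2(\gamma_z)$, the same holds for $F_k|_{\gamma_z}$ when $k\ge k(r)$. By Lemma 3(c), one of $F_k(K_r)$ and $F_k(\Sigma\setminus K_r)$ therefore lies in

$$\bigcup_{z\in Z}B_{Cr}(F(z)).$$

Fix $x_0\in X\setminus Z$. Since $F$ is injective, for small $r$ these balls are disjoint and miss $F(x_0)$. As $x_0\in K_r$ and $F_k(x_0)\to F(x_0)$, it is $F_k(\Sigma\setminus K_r)$ that lies in their union.

The closure of each component of $\Sigma\setminus K_r$ is connected, so it is mapped into a single ball. The circle $\gamma_z$ is mapped into the ball about $F(z)$. Hence each component has exactly one boundary circle $\gamma_z$ and is mapped into the corresponding ball. This is (ii). ∎

## 5. Proof of Theorem 2

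Apply Lemma 4 to each of the pieces $S_0,\dots,S_p$. We obtain conformal embeddings $F^j:X_j\to\mathbb S^3$. Let $g_j$ be the genus of $X_j$.

**The pieces form a tree.** Consider the connected graph whose vertices are the pieces and whose edges are the curves of $\Gamma$. Attach each $q_i$ as a leaf to its adjacent piece. The edges at a piece then correspond to its punctures.

Every curve of $\Gamma$ is homotopic to a circle $\gamma_z$ of an adjacent piece, so it separates $\Sigma$ by Lemma 4(ii). The graph is therefore a tree. Thus $\Sigma$ is the connected sum of the $X_j$, and $\sum_jg_j=g$.

Given three leaves of a tree, there is a vertex from which the paths to them start along three different edges. Number the pieces so that $S_0$ is this vertex for $q_1,q_2,q_3$.

**The energy inequality.** The pieces are disjoint, and the measure $|A^\circ|^2d\mu$ on $\Sigma$ is the same for $f_k$ and for all its Möbius images. Lower semicontinuity on each piece gives

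$$\sum_{j=0}^p\int_{X_j}|A^\circ_{F^j}|^2\,d\mu_{F^j}\le\lim_{k\to\infty}\int_\Sigma|A^\circ_{f_k}|^2\,d\mu_{f_k}.$$

By (2) and $\sum_j g_j=g$, this says that $\sum_{j=0}^p(W(F^j)-4\pi)\le w-4\pi$. Stereographic projection from a point outside $F^j(X_j)$ shows that $W(F^j)\ge\beta_{g_j}$. Hence

$$W(F^0)+\sum_{j=1}^p(\beta_{g_j}-4\pi)\le w.\tag{6}$$

**The piece $S_0$ needs no renormalization.** Use the notation of Lemma 4 for $S_0$, so that $F=F^0$. By the choice of $S_0$, there are distinct punctures $z_1,z_2,z_3$ with $q_i\in Y_{z_i}(r)$ for all small $r$. By (ii),

$$M_k\big(\sigma(f_k(q_i))\big)=F_k(q_i)\longrightarrow F(z_i),\qquad i=1,2,3.$$

The three limits are distinct, and the points $\sigma(f_k(q_i))$ are uniformly separated by (5). Since the action on triples is proper, $M_k$ subconverges smoothly to a Möbius map $M$.

The maps $M_k^{-1}\circ F_k=\sigma\circ f_k$ take values in the compact set $\sigma(B_1(0))$, near which $\sigma^{-1}$ is smooth. So does their limit $M^{-1}\circ F$. Consequently

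$$f=\sigma^{-1}\circ M^{-1}\circ F:X_0\to\mathbb R^3$$

is a conformal embedding, and (i) and (ii) hold with $f_k,f$ in place of $F_k,F$, after changing $C$. In particular $f\in\mathcal E_{g_0}$ and $W(f)=W(F^0)$, so (6) is (1).

**Area and volume converge.** By (i), on $K_r$ we have $f_k\to f$ uniformly and $df_k\to df$ in $L^2$. By (ii) and Lemma 3(a),

$$\limsup_{k\to\infty}\mu_{f_k}(\Sigma\setminus K_r)=O(r^2).$$

Since $|f_k|\le1$, letting first $k\to\infty$ and then $r\to0$ gives

$$\int_\Sigma d\mu_{f_k}\to\int_{X_0}d\mu_f,\qquad \int_\Sigma f_k\cdot n_{f_k}\,d\mu_{f_k}\to\int_{X_0}f\cdot n_f\,d\mu_f .$$

Thus $\operatorname{Area}(f_k)\to\operatorname{Area}(f)$ and $\operatorname{Vol}(f_k)\to\operatorname{Vol}(f)>0$. Hence $\operatorname{iso}(f_k)\to\operatorname{iso}(f)$. This proves Theorem 2, and with it Theorem 1. ∎
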